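\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\PP}{{\mathbb P}}

\begin{document}

\begin{center}
\large\bf A short proof of birational superrigidity\\
for complete intersections\\ with a point of high multiplicity
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We give a short proof of Pukhlikov's theorem that a general Fano
complete intersection of index 1 with a singular point of high
multiplicity is birationally superrigid. The regularity conditions at
the non-singular points are verified by a single count of
configurations of points. One of the two numerical hypotheses on the
multiplicities turns out to be unnecessary. The proof also covers
varieties containing a plane through the singular point, a case that
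the original argument misses.

Bibliography: 15 titles.
\end{quote}

\noindent 14E05, 14E07

\section*{Introduction}

{\bf 0.1. Statement of the main result.} We work over $\mathbb C$.
Take integers $k\geqslant2$ and $M\geqslant2k+1$, put $N=M+k$, and
choose a point $o\in\PP=\PP^N$. Let
$$
2\leqslant d_1\leqslant\dots\leqslant d_k,\qquad d_1+\dots+d_k=N,
\qquad 1\leqslant\xi_i\leqslant d_i
$$
be integers such that
\begin{equation}\label{hyp}
M\geqslant3+\sum_{\xi_i\geqslant2}(\xi_i+1).
\end{equation}
Let $\mathcal P$ be the vector space of tuples
$\underline f=(f_1,\dots,f_k)$ of forms on $\PP$ with $\deg f_i=d_i$
and $\mult_of_i\geqslant\xi_i$. Let
$\mathcal H(\underline\xi)\subset\mathcal P$ consist of the tuples for
which $\mult_of_i=\xi_i$ for all $i$ and the zero scheme
$V=V(\underline f)$ is integral, of codimension $k$ and non-singular
away from $o$.\smallskip

{\bf Theorem 0.1.} {\it The variety $V(\underline f)$ is birationally
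superrigid for all $\underline f$ in a non-empty Zariski open subset
of $\mathcal H(\underline\xi)$.}\smallskip

This is the main theorem of \cite{P19}. It is stated there under the
further hypothesis
\begin{equation}\label{extra}
\sum_{i=1}^k[(d_i+1)(d_i+2)-\xi_i(\xi_i+1)]\geqslant
4M+2d_k+2\,\sharp\{i\mid\xi_i=d_i\}-2k,
\end{equation}
which we do not use. Throughout the paper,
$$
d=\prod d_i,\quad l=\sharp\{i\mid\xi_i\geqslant2\},\quad
m=\sum(d_i-\xi_i),\quad \kappa=\sum\max(d_i-3,0).
$$
Since $m=M-\sum(\xi_i-1)$, the inequality (\ref{hyp}) says that
$m\geqslant2l+3$. Hence $m\geqslant5$ (if $l=0$, then $m=M$). From
$\sum(d_i-3)=M-2k$ we get $\kappa\geqslant1$, and then
$M-k=\sum(d_i-2)\geqslant\kappa+1$.\medskip

{\bf 0.2. Regular complete intersections.} For $x\in V$ take affine
coordinates with the origin at $x$. If $x\ne o$, we require $o$ to lie
at infinity, and write $\omega\in\PP^{N-1}$ for the direction from $x$
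to $o$. Expand $f_i=\sum_jq_{i,j}$ into forms $q_{i,j}$ of degree $j$.
The sum starts at $j=\xi_i$ if $x=o$, and at $j=1$ otherwise. The $k$
starting forms define a subscheme $Q_x\subset\PP^{N-1}$. List the
remaining forms in order of non-decreasing degree:
$$
g_1,\dots,g_{m_x},\qquad\text{where } m_o=m \text{ and } m_x=M
\text{ for } x\ne o.
$$
Let $\PP^+$ be the blow up of $\PP$ at $o$, with exceptional divisor
$E$.\smallskip

(R0) We have $\mult_of_i=\xi_i$. The divisor $E$ and the strict
transforms of the hypersurfaces $\{f_i=0\}$ are non-singular and meet
transversally. The forms $g_1,\dots,g_m$ at $o$ cut out a subset of
codimension $m$ in $Q_o$ (empty if $m=M$).\smallskip

Under (R0), every point $p\ne o$ of $V$ is non-singular and
$Q_p\cong\PP^{M-1}$. At such a point $g_1,\dots,g_k$ are quadratic,
the other $g_j$ have degree at least 3, and the last $\kappa$ of them
have degree at least 4.\smallskip

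(R1) Let $p\ne o$ and $1\leqslant u\leqslant M-1$. If $u$ of the forms
$g_j$ vanish on an irreducible subvariety $X\subset Q_p$ of dimension
$M-u$, then $X$ is a line through $\omega$ (so $u=M-1$).\smallskip

(R2) If $\kappa\leqslant6$, then $V$ contains no plane through $o$. If
$\kappa\geqslant7$, then for every $p\ne o$ and every linear subspace
$S\subset Q_p$ of codimension 2, the quadrics $g_1,\dots,g_k$ cut out
a subset of codimension $k$ in $S$.\smallskip

{\bf Definition 0.1.} A tuple $\underline f\in\mathcal P$ is {\it
regular} if (R0), (R1) and (R2) hold for some choice of coordinates as
above at each point of $V$.\smallskip

{\bf Theorem 0.2.} {\it The set of regular tuples contains a non-empty
Zariski open subset of $\mathcal P$.}\medskip

{\bf 0.3. Birational superrigidity.} The threshold of a mobile linear
system $\Sigma$ is the supremum of those $t$ for which $D+tK$ is
pseudoeffective, where $D\in\Sigma$ and $K$ is the canonical class.
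The variety $V$ is {\it birationally superrigid} if no threshold drops
when we pass to the strict transform on a resolution of $V$. We use
only the Noether--Fano criterion \cite[Chapter 2]{P13}: a factorial
terminal Fano variety with $\operatorname{Pic}V=\mathbb ZK_V$ is
birationally superrigid if the pair $(V,\frac1n\Sigma)$ is canonical
for every mobile $\Sigma\subset|-nK_V|$, $n\geqslant1$.\smallskip

{\bf Theorem 0.3.} {\it If $\underline f$ is regular, then
$\underline f\in\mathcal H(\underline\xi)$ and $V(\underline f)$ is
birationally superrigid.}\smallskip

Together, Theorems 0.2 and 0.3 give Theorem 0.1.\medskip

{\bf 0.4. The structure of the proof.} Theorem 0.3 is proved in
Section 1 and Theorem 0.2 in Section 2.

The main simplification is in Section 2. Most of \cite{P19} is spent
on the regularity conditions. That proof compares the expansions of
the equations at two points, separates several positions of lines, and
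combines linear projections with the method of good sequences. With
$o$ at infinity, the forms $q_{i,j}$ at a point $p\ne o$ are
independent of each other. We then replace an unwanted subvariety $X$
by a few general points on it. One dimension count gives the required
codimension, whatever the degrees and multiplicities are.

In Section 1 we prove the two steps that \cite{P19} imports: the
exclusion of non-singular centres \cite{P01} and the generalized
$4n^2$-inequality \cite{P17}. The general facts that we quote are
listed in Subsection 1.2.

Subsection 1.5 and the second half of (R2) are needed only when $V$
contains a plane through $o$. This does happen under the hypotheses
(\ref{hyp}) and (\ref{extra}), and then no tuple satisfies the
regularity conditions of \cite{P19}; see Remark 2.1.\medskip

{\bf 0.5. Historical remarks.} The method of maximal singularities
comes from \cite{IM}. Hypersurfaces with a point of high multiplicity
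were treated in \cite{P02}. Liu and Zhuang \cite{LZ} prove
superrigidity of singular complete intersections without generality
assumptions. They need the dimension to be large compared with $k$ and
the tangent cones to have larger Fano index, so their result does not
imply Theorem 0.1.

The techniques of Section 1 are known. Hypertangent divisors and the
use of $V\cap T_pV$ in Subsection 1.4 are Pukhlikov's \cite{P01}.
Lemma 1.2 is a form of Corti's inequalities \cite[Section 3]{Co}.
Proposition 1.1 merges the inequality of \cite{P17} with the
$8n^2$-inequality of Cheltsov and Pukhlikov \cite{Ch,P08}, and follows
their proofs. Applying the $8n^2$-inequality through a special
hyperplane section is also a known device \cite{Ch,P11}.

In Section 2, sorting subvarieties by their linear span goes back to
\cite{P01}. Tseng \cite{T} combines it with the bound on Hilbert
functions used below. Both authors then examine the equations one at a
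time, and this is the step that our count of points replaces.

\section{Proof of birational superrigidity}

Fix a regular tuple. After introducing the maximal singularity
(Subsection 1.1), we bound the multiplicity of the self-intersection
from below (Subsection 1.2) and from above (Subsection 1.3). The
bounds are compared in Subsections 1.4 and 1.5. We write $H$ for the
hyperplane class and $\circ$ for the cycle of a proper
intersection.\medskip

{\bf 1.1. The maximal singularity.}\smallskip

{\bf Lemma 1.1.} {\it The tuple $\underline f$ lies in
$\mathcal H(\underline\xi)$. The variety $V$ is factorial and
terminal, with $\operatorname{Pic}V=\mathbb ZH$ and $K_V=-H$. Every
subvariety of codimension at most $k$ in $V$ has degree divisible by
$d$.}\smallskip

{\bf Proof.} Let $V^+\subset\PP^+$ be the intersection of the strict
transforms of the $k$ hypersurfaces. View $\PP^+$ as a $\PP^1$-bundle
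over $\PP^{N-1}$. At most $k-1$ equations have $\xi_i=d_i$, and they
define the preimage of a non-singular complete intersection of
dimension at least $M$ in $\PP^{N-1}$. The other strict transforms are
ample. By the Lefschetz theorem and the projective bundle formula,
$H^j(\PP^+,\mathbb Z)\to H^j(V^+,\mathbb Z)$ is bijective for $j<M$.

In particular, the non-singular variety $V^+$ is connected. So $V$ is
a normal complete intersection, and $V^+$ is its blow up at $o$. The
exceptional divisor $Q_o$ has discrepancy $N-1-\sum\xi_i=m-1>0$, so
$V$ is terminal. Adjunction gives $K_V=-H$.

Let $Y\subset V$ have codimension $c$, where $1\leqslant c\leqslant
k$. As $2c<M$, its strict transform has class $aH^c+bE^c$ with
$a,b\in\mathbb Z$. Hence $\deg Y=ad$. For $c=1$ we get $Y\sim aH$,
because $H^1(V^+,\mathbb Z)=0$. Q.E.D.\smallskip

Suppose that $V$ is not birationally superrigid. Then
$(V,\frac1n\Sigma)$ is not canonical for some mobile
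$\Sigma\subset|nH|$. Replace $\Sigma$ by a general pencil in it,
spanned by $D_1$ and $D_2$. The self-intersection $Z=(D_1\circ D_2)$
has degree $n^2d$. Let $B\subset V$ be the centre of a maximal
singularity, that is, of an exceptional divisor $F$ with
$\ord_F\Sigma>n\,a(F)$, where $a(F)$ is the discrepancy.

If $\codim B=2$, then $V$ is non-singular at the general point of $B$,
so $\mult_B\Sigma>n$. This gives $\deg Z>n^2\deg B\geqslant n^2d$,
which is false. Therefore $\codim B\geqslant3$.\medskip

{\bf 1.2. Local inequalities.} We quote four standard facts.\smallskip

(A) {\it Inversion of adjunction} \cite[Theorem 5.50]{KM}. Let $R$ be
a normal Cartier divisor with log terminal singularities on a normal
variety $X$. Let $\Delta$ be an effective $\mathbb Q$-Cartier divisor
not containing $R$. Then $(X,R+\Delta)$ is log canonical near $R$ if
and only if $(R,\Delta|_R)$ is log canonical.\smallskip

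(B) {\it Corti's inequality} \cite[Theorem 3.1]{Co}. Let $C\ni y$ be a
non-singular curve on a non-singular surface $X$, let $\Sigma$ be
mobile, and let $0\leqslant b\leqslant1$. If $(X,\frac1n\Sigma+bC)$ is
not log canonical at $y$, then two general members of $\Sigma$ have
intersection number greater than $4(1-b)n^2$ at $y$.\smallskip

(C) {\it Counting multiplicities} \cite[Chapter 2, Section 2]{P13}.
Let $F$ be a divisor over a non-singular variety, with centre $B_0$ of
codimension at least 3. Blow up its successive centres
$B_0,\dots,B_{K-1}$ until $F$ appears, and let $B_0,\dots,B_{L-1}$ be
those of codimension at least 3. Write $\mult_{B_i}$ for the
multiplicity of the strict transform; it does not increase with $i$.
There are positive integers $p_i$ such that
$\ord_FD=\sum_{i<K}p_i\mult_{B_i}D$ for every effective divisor $D$,
and
$$
a(F)\geqslant\sum_{i<K}p_i+\sum_{i<L}p_i,\qquad
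\sum_{i<L}p_i\mult_{B_i}Z\geqslant\sum_{i<K}p_i(\mult_{B_i}\Sigma)^2
$$
for every mobile $\Sigma$ with self-intersection $Z$. If
$\ord_F\Sigma>n\,a(F)$, this yields the classical
{\it $4n^2$-inequality} $\mult_{B_0}Z>4n^2$.\smallskip

(D) {\it The Pukhlikov--Suzuki bound} \cite[Proposition 2.1]{S}. Let
$Q$ be a non-singular complete intersection of codimension $l$ in a
projective space, with hyperplane class $H_Q$. If an effective cycle
$Y$ is rationally equivalent to $\lambda H_Q^c$, then
$\mult_SY\leqslant\lambda$ for every subvariety $S\subset Q$ of
dimension at least $cl$. (For $l=0$ this is obvious.)\smallskip

{\bf Lemma 1.2.} {\it Let $Q$ be a non-singular divisor on a
non-singular variety $X$ of dimension at least 3. Let $\Gamma$ be a
mobile pencil with self-intersection $Z_h+Z_v$, where $Z_v$ is the
part supported in $Q$. Suppose that $(X,\frac1n\Gamma-\alpha Q)$ is
not log canonical at $y\in Q$, where $\alpha\in\mathbb Q$. Then}
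$$
\mult_yZ_h>4n^2\qquad\text{or}\qquad
\mult_y(Z_h+Z_v)>4(1+\alpha)n^2.
$$

{\bf Proof.} For $\alpha<-1$ the second inequality is trivial. For
$-1\leqslant\alpha<0$ the boundary is effective. We restrict it to a
general surface through $y$ by (A), and (B) gives the second
inequality.

Let $\alpha\geqslant0$. Since the pair is not log canonical at $y$,
its discrepancies along divisors with centre $y$ are unbounded below.
So there is a divisor $F$ with centre $y$ such that
$\ord_F\Gamma>n(a(F)+\alpha\ord_FQ)$. In the notation of (C), put
$$
\sigma=\sum_{i<L}p_i,\qquad\tau=\sum_{i<K}p_i,\qquad
e=\sum_{i<L}p_i\mult_{B_i}Q\leqslant\min(\sigma,\ord_FQ).
$$
The strict transform of $Z_v$ contains $B_i$ only if that of $Q$ does.
Hence (C) and the Cauchy--Schwarz inequality give
$$
\sigma\mult_yZ_h+e\mult_yZ_v\geqslant\frac{(\ord_F\Gamma)^2}{\tau}
>\frac{(\tau+\sigma+\alpha e)^2}{\tau}\,n^2
\geqslant4(\sigma+\alpha e)n^2.
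$$
This can be rewritten as
$$
(\sigma-e)\bigl(\mult_yZ_h-4n^2\bigr)+
e\bigl(\mult_y(Z_h+Z_v)-4(1+\alpha)n^2\bigr)>0,
$$
and the claim follows. Q.E.D.\smallskip

We return to $V$. For $x\in V$, let the superscript $+$ now denote
strict transforms on the blow up of $x$. Its exceptional divisor $Q_x$
has discrepancy $m_x-1$.\smallskip

{\bf Proposition 1.1.} {\it Let $\codim B\geqslant4$, let $x\in B$ be
a general point, and put $\lambda=\mult_xZ/\deg Q_x$. There is an
irreducible subvariety $S\subset Q_x$ of dimension at least $m_x-3$
such that}
$$
\mult_SZ^+\leqslant\lambda\qquad\text{and}\qquad
\lambda+\mult_SZ^+>8n^2.
$$

{\bf Proof.} Put $Q=Q_x$, $\nu=\ord_Q\Sigma$ and $\alpha=2-\nu/n$. Cut
$V$ by $m_x-3$ general hyperplanes through $x$. Note that
$m_x-3>\dim B$. After the first $\dim B$ cuts, the point $x$ itself is
a non-canonical centre. Adding the next hyperplane section to the
boundary makes the pair not log canonical at $x$. By (A), from this
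cut on the restriction of $(V,\frac1n\Sigma)$ is not log canonical at
$x$.

Each cut lowers the discrepancy of the exceptional divisor by one, so
on the last section $X$ it equals 2. Thus the restriction of the pair
$$
\bigl(V^+,\tfrac1n\Sigma^+-\alpha Q\bigr)
$$
to $X^+$ is not log canonical at some point of $Q$. By Bertini's
theorem, the non log canonical locus of this pair meets $Q\cap X^+$,
which is a general linear section of $Q$ of codimension $m_x-3$. So
that locus contains an irreducible $S\subset Q$ with
$\dim S\geqslant m_x-3$.

Write $(D_1^+\circ D_2^+)=Z^++Z_v$, where $Z_v\sim\gamma H_Q$ is an
effective divisor on $Q$. Intersecting with $Q$ gives
$(Z^+\circ Q)\sim(\nu^2+\gamma)H_Q^2$. This cycle has degree
$\mult_xZ$, so $\lambda=\nu^2+\gamma$. If $x=o$, then $Q$ is a
complete intersection of codimension $l$ in its span and
$\dim S\geqslant m-3\geqslant2l$. If $x\ne o$, then $Q$ is a
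projective space. In both cases (D) gives
$$
\mult_SZ^+\leqslant\mult_S(Z^+\circ Q)\leqslant\lambda,\qquad
\mult_SZ_v\leqslant\lambda-\nu^2.
$$
Apply Lemma 1.2 at a general point of $S$. In its first case,
$\lambda\geqslant\mult_SZ^+>4n^2$. In its second case,
$$
\lambda+\mult_SZ^+>\nu^2+4n(3n-\nu)=8n^2+(\nu-2n)^2.
$$
Q.E.D.\medskip

{\bf 1.3. Hypertangent divisors.} Call a point $p\ne o$ {\it planar}
if $V$ contains a plane through $o$ and $p$. For $x\in V$, put $t=m$
if $x=o$, put $t=M-2$ if $x$ is planar, and put $t=M-1$ otherwise. The
slopes $\beta_u=\deg g_u/(\deg g_u-1)$ satisfy
\begin{equation}\label{slopes}
2\geqslant\beta_1\geqslant\dots\geqslant\beta_{m_x},\qquad
\beta_1\cdots\beta_{m_x}=d/\deg Q_x.
\end{equation}

{\bf Proposition 1.2.} {\it Every effective cycle $Y$ of codimension
$c\leqslant t$ on $V$ satisfies}
$$
\beta_{c+1}\cdots\beta_t\,\mult_xY\leqslant\deg Y.
$$

{\bf Proof.} We use descending induction on $c$. The case $c=t$ is
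trivial. Let $c<t$; we may assume that $Y$ is irreducible and contains
$x$. For $g_u=q_{i,j}$ put $h_u=\sum_{e<j}q_{i,e}$. This polynomial
has degree at most $j-1$, and on $V$ it equals
$-g_u-q_{i,j+1}-\dots-q_{i,d_i}$.

Suppose that $h_u|_Y\not\equiv0$ for some $u\leqslant c+1$. As a
section of $\mathcal O(j-1)$, it cuts out on $Y$ a cycle of degree
$(j-1)\deg Y$ and of multiplicity at least $j\mult_xY$ at $x$. Since
$\beta_u\geqslant\beta_{c+1}$, the claim follows by induction.

Otherwise $g_1,\dots,g_{c+1}$ vanish on the projectivized tangent cone
of $Y$, a subset of $Q_x$ of pure dimension $M-c-1$. By (R0) and (R1),
this forces $x\ne o$ and $c=M-2$, and the subset consists of lines
through $\omega$. Then all partial sums of the $f_i$, except possibly
$h_M$, vanish on the surface $Y$. Taking differences, we see that all
the $q_{i,1}$ and $M-2$ of the forms $g_j$ vanish on $Y$. By (R1)
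these forms define a cone of dimension 2 with vertex $x$. So $Y$ is a
component of this cone and coincides with its own tangent cone. Hence
$Y$ is a plane through $o$. Thus $x$ is planar and $t=M-2=c$, a
contradiction. Q.E.D.\medskip

{\bf 1.4. Exclusion of the maximal singularity.} Let $B=o$.
Proposition 1.2 and (\ref{slopes}) give
$\mult_oZ\leqslant\beta_1\beta_2n^2\deg Q_o$, so
$\lambda\leqslant4n^2$. This contradicts Proposition 1.1.

Now let $B\ne o$ and let $p\in B$ be a general point. Put
$\theta=\beta_{t+1}\cdots\beta_M$. The first $k$ slopes equal 2 and
the others are at most $3/2$. So for an effective cycle $C$ of
codimension $k+j\leqslant t$, with $j\geqslant0$, Proposition 1.2
gives
\begin{equation}\label{bound}
\mult_pC\leqslant2^k\left(\tfrac32\right)^j\theta\,\frac{\deg C}{d}.
\end{equation}

Let $W=V\cap T_pV$, where $T_pV\subset\PP$ is the embedded tangent
space. The initial forms of the $f_i|_{T_pV}$ are $g_1,\dots,g_k$,
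which form a regular sequence by (R1). Hence at $p$ the scheme $W$ has
codimension $k$ in $V$ and multiplicity $2^k$. Applying Lemma 1.1 to
the $k$ successive hyperplane sections that define $W$, we see that
$W$ is irreducible and reduced, of degree $d$.

Hyperplanes containing $T_pV$ cut out divisors on $V$ that are
singular at $p$, and the base locus of these divisors is $W$.
Intersect $Z$ with $k-2$ general ones. We obtain an effective cycle of
codimension $k$,
$$
Z'=bW+Y,\qquad\deg Y=(n^2-b)d,
$$
where $W$ is not a component of $Y$. One more general such divisor $T$
meets $Y$ properly. As $k+1\leqslant M-2$, we can apply (\ref{bound})
to $(Y\circ T)$ and get
$2\mult_pY\leqslant2^k\cdot\frac32\,\theta(n^2-b)$. Since
$2^{k-2}\mult_pZ\leqslant\mult_pZ'=2^kb+\mult_pY$, it follows that
\begin{equation}\label{main}
\mult_pZ\leqslant4b+3\theta(n^2-b).
\end{equation}
If $p$ is not planar, then $\theta=\beta_M\leqslant4/3$, and
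(\ref{main}) contradicts the classical $4n^2$-inequality.\medskip

{\bf 1.5. Planar points.} It remains to consider the case when $p$ is
planar. By (R2) we have $\kappa\geqslant7$. Hence
$\theta=\beta_{M-1}\beta_M\leqslant16/9$ and $k+2\leqslant t$, and
(\ref{main}) gives $\mult_pZ\leqslant\frac{16}3n^2$.

The centre $B$ lies in the union of the lines on $V$ through $o$. By
(R0) this union has codimension $m\geqslant5$. So Proposition 1.1
gives a subvariety $S\subset Q_p$ of dimension at least $M-3$ with
$$
\mult_SZ^+>8n^2-\mult_pZ\geqslant\tfrac12\mult_pZ.
$$
The cycle $(Z^+\circ Q_p)$ has dimension $M-3$ and degree $\mult_pZ$.
Therefore $S$ is a component of it of degree one. It is the set of
directions of a linear subspace $P\ni p$ of codimension 2 in $T_pV$.

Let $R$ be the section of $V$ by a general hyperplane containing $P$.
By (R2), the base locus $V\cap P\subset W$ has codimension $k+2$ in
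$V$ at $p$, and $\mult_p(W\circ R)=2^k$. So $R$ meets $Z$ and $Z'$
properly. A component of $(Y\circ R)$ lying in $W$ is one of the
finitely many components of $Y\cap W$. As $R$ is general, such a
component lies in $V\cap P$, and so it misses $p$. Thus the components
of $(Y\circ R)$ through $p$ meet a general $T$ properly, and
(\ref{bound}) with $j=2$ gives
$$
2\mult_p(Y\circ R)\leqslant2^k\cdot\tfrac94\cdot\tfrac{16}9\,(n^2-b)
=2^{k+2}(n^2-b).
$$
Consequently,
$$
2^{k-2}\mult_p(Z\circ R)\leqslant\mult_p(Z'\circ R)
\leqslant2^kb+2^{k+1}(n^2-b)\leqslant2^{k+1}n^2,
$$
so $\mult_p(Z\circ R)\leqslant8n^2$.

On the other hand, $\mult_p(Z\circ R)-\mult_pZ$ is the degree of the
part of $(Z^+\circ R^+)$ supported in $Q_p$. Since $R^+\supset S$, we
get
$$
\mult_p(Z\circ R)\geqslant\mult_pZ+\mult_SZ^+>8n^2.
$$
This contradiction proves Theorem 0.3. Q.E.D.

\section{Regular complete intersections}

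We now prove Theorem 0.2. Subsection 2.1 reduces the conditions at the
points $p\ne o$ to an estimate at one point, and Subsection 2.2 proves
that estimate. Planes are counted in Subsection 2.3.\medskip

{\bf 2.1. Reduction to one point.} The linear systems $|d_iH-\xi_iE|$
on $\PP^+$ are free, and the forms $q_{i,j}$ at $o$ are arbitrary. So
a general tuple satisfies (R0), by Bertini's theorem.

Take $o=(0:\dots:0:1)$. The $N$ standard affine charts not containing
$o$ cover $\PP\setminus\{o\}$. Fix one of them, with coordinates
$z_1,\dots,z_N$, where $\omega$ is the direction of the $z_N$-axis.
The condition $\mult_of_i\geqslant\xi_i$ says that $f_i$ has degree at
most $d_i-\xi_i$ in $z_N$. This has three consequences.
\begin{itemize}
\item Translations of the chart preserve $\mathcal P$.
\item The forms $q_{i,j}$ at the origin, $0\leqslant j\leqslant d_i$,
vary independently. Each runs through a vector space containing all
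forms of degree $j$ in $z_1,\dots,z_{N-1}$.
\item Since $m>0$, at least one $q_{i,1}$ runs through all linear
forms.
\end{itemize}

{\bf Proposition 2.1.} {\it Consider the tuples that satisfy (R0), for
which the origin $p$ lies on $V$, and for which (R1) or the second
half of (R2) fails at $p$. They lie in a closed subset of codimension
at least $N+1$ in $\mathcal P$.}\smallskip

The translates of this closed subset form an $N$-dimensional family,
so their union is not dense in $\mathcal P$. Hence Proposition 2.1
shows that a general tuple satisfies these two conditions at every
point $p\ne o$.\medskip

{\bf 2.2. Counting points.} We use Castelnuovo's bound: an irreducible
variety $X'$ that spans $\PP^r$ imposes at least
\begin{equation}\label{cast}
(r+1)+r+\dots+(r+1-\dim X')
\end{equation}
conditions on quadrics. Indeed, if $\dim X'>0$, then $X'$ imposes at
least $r+1$ more conditions than its general hyperplane section does.
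That section spans the hyperplane and is irreducible unless it is
finite, so the bound follows by induction.\smallskip

{\bf Proof of Proposition 2.1.} For each tuple in question, some $u$
of the forms $g_j$ vanish on an irreducible subvariety $X\subset Q_p$
of dimension $s$, in one of the following two situations.
\begin{itemize}
\item[(a)] $u+s=M$, $s\geqslant1$, and $X$ is not a line through
$\omega$.
\item[(b)] $u=k$, $s=M-k-2\geqslant6$, and $X$ lies in a linear
subspace of dimension $M-3$.
\end{itemize}
Let $\Lambda$ be the linear span of $X$ and let $\rho=\dim\Lambda$.
Put $\varepsilon=1$ if $\omega\in\Lambda$, and $\varepsilon=0$
otherwise. The projection $X'$ of $X$ from $\omega$ spans a space of
dimension $r=\rho-\varepsilon$. Put
$$
w=r+2\quad\text{in case (a)},\qquad w=3(r+2)\quad\text{in case (b)}.
$$
In case (a) we have $r\geqslant\dim X'\geqslant1$, and (\ref{cast}) is
at least $2r+1\geqslant w$. In case (b) we have
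$r\geqslant\dim X'\geqslant5$, and (\ref{cast}) is at least
$6r-9\geqslant w$. So $w$ general points of $X$ impose independent
conditions on quadrics in $z_1,\dots,z_{N-1}$, and hence on forms of
any higher degree in these variables. Call such points {\it
independent}.

There are finitely many choices for the case, the indices of the $u$
forms, $\rho$ and $\varepsilon$. Fix them. Let $I$ be the variety of
all collections $(\underline f,\Lambda,y_1,\dots,y_w)$ such that
\begin{itemize}
\item $\Lambda\subset\PP^{N-1}$ is a linear subspace with the given
$\rho$ and $\varepsilon$, and $y_1,\dots,y_w\in\Lambda$ are
independent points;
\item $q_{i,0}=0$ and $q_{i,1}|_\Lambda=0$ for all $i$, and the $u$
chosen forms vanish at $y_1,\dots,y_w$.
\end{itemize}
The subspace depends on $(r+1)(N-1-\rho)$ parameters and the points on
$w\rho$ parameters. Once they are fixed, $\underline f$ is subject to
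at least
$$
k+\bigl(k(r+1)+\varepsilon\bigr)+wu
$$
independent linear conditions, by Subsection 2.1.

Over each tuple in question the fibre of $I\to\mathcal P$ has
dimension at least $ws$, because the points can move along $X$. So
these tuples lie in a closed set of dimension at most $\dim I-ws$. Its
codimension in $\mathcal P$ is at least
\begin{multline*}
k+k(r+1)+\varepsilon+w(u+s-\rho)-(r+1)(N-1-\rho)\\
=N+1+\bigl[\,w(u+s-\rho)-(r+2)(M-\rho)\,\bigr].
\end{multline*}
In case (a) the bracket is zero. In case (b) it equals
$2(r+2)(M-3-\rho)\geqslant0$. Q.E.D.\medskip

{\bf 2.3. Planes through the singular point.} It remains to check the
first half of (R2), so let $\kappa\leqslant6$. Vanishing on a given
plane through $o$ imposes $\sum_{j=\xi_i}^{d_i}(j+1)$ conditions on
$f_i$. If $\xi_i<d_i$, this number is at least $2d_i+(d_i-\xi_i)$. If
$\xi_i=d_i$, which happens for at most $l$ indices, it equals
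$2d_i-2-(d_i-3)$. The total is therefore at least
$$
2N+m-2l-\kappa\geqslant2N-3.
$$
Planes through $o$ form a family of dimension $2N-4$, so a general $V$
contains none of them. This proves Theorem 0.2, and with it Theorem
0.1. Q.E.D.\smallskip

{\bf Remark 2.1.} Planes cannot always be avoided. Take $k=6$, $M=14$
and
$$
\underline d=(2,2,2,2,2,10),\qquad\underline\xi=(1,1,1,1,1,10).
$$
Then (\ref{hyp}) reads $14\geqslant14$ and (\ref{extra}) reads
$72\geqslant66$. The lines on $V$ through $o$ are parametrized by the
intersection of five quadrics and a hypersurface of degree 10 in
$\PP^{14}$. The expected dimension of the variety of lines on this
intersection is $26-5\cdot3-11=0$, so it contains a line
\cite[Th\'eor\`eme 2.1]{DM}. Thus $V$ always contains a plane through
$o$.

The regularity conditions of \cite{P19} allow only finitely many lines
on $V$ through each point $p\ne o$. So for these data they are never
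satisfied, contrary to \cite[Theorem 0.2]{P19}. The discrepancy comes
from the proof of Proposition 2.4 there. Its count includes conditions
on the constant and linear terms at $p$, although these terms have
already been fixed.

\end{document}
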